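\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,tikz}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\face}{\mathbf{f}}
\newcommand{\edge}{\mathbf{e}}

\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\newtheorem{corintro}[theointro]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}

\title{Barycentric subdivisions and isotropic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
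We give a short proof of the theorem of Jauberteau, Rollin and Tapie on the approximation of smooth isotropic tori of $\RR^{2n}$ by piecewise linear isotropic tori. The approximation is defined on the barycentric subdivision of a regular triangulation, by solving one $2\times2$ linear system for each face and one for each edge. It is $\cC^1$-close to the given torus, hence immersed for every $n\geq2$. The construction is local and extends to closed surfaces of any genus.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations and background}
A map $\ell$ from a surface to $\RR^{2n}$ is \emph{isotropic} if $\ell^*\omega=0$, where $\omega$ is the standard symplectic form. Smooth isotropic surfaces are plentiful. Piecewise linear ones are harder to produce, because each triangle imposes a quadratic equation on its vertices. If a smooth isotropic surface is sampled at the vertices of a fine triangulation, these equations hold only approximately. Moving a vertex to correct one triangle then disturbs its neighbors.

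Jauberteau, Rollin and Tapie~\cite{JRT} proved that smooth isotropic tori nevertheless have piecewise linear isotropic approximations. They correct all the vertices of a square grid simultaneously. This calls for the uniformization theorem, a discrete Laplacian and its limit operator, discrete Schauder estimates, a spectral gap and a fixed point argument. Immersions are then obtained for $n\geq3$ by general position. Building on that analysis, Rollin~\cite{R} obtained $\cC^1$-approximations, and with them immersions and embeddings for all $n\geq2$. Etourneau~\cite{E} later proved Rollin's result by soft techniques, with significant simplifications according to~\cite[\S1.1]{JR}. We know his thesis only through that account, so we cannot compare it in detail with the present paper.

Our purpose is to give a proof that uses only Taylor's formula, Stokes' theorem on a triangle and linear algebra. The sampled vertices are never moved. New vertices are inserted, and each is given by an explicit formula.

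\subsection{Statement of results}
\subsubsection{Piecewise linear isotropic tori}
Let $\Sigma$ be a torus and $p:\RR^2\to\Sigma$ a smooth covering map whose deck group is a lattice $\Gamma$. Any such covering will do, in particular the conformal one used in~\cite{JRT}. A continuous map $\Sigma\to\RR^{2n}$ is \emph{piecewise linear} if its lift is affine on each face of a $\Gamma$-invariant triangulation of $\RR^2$ by Euclidean triangles. It is \emph{isotropic} if it is so on each face. It is an \emph{immersion} if it is locally injective.

\begin{theointro}\label{theo:main}
Let $\ell:\Sigma\to\RR^{2n}$ be a smooth isotropic immersion of a torus, with $n\geq2$. There are a constant $C$ and, for all large integers $N$, piecewise linear isotropic immersions $\ell_N:\Sigma\to\RR^{2n}$ such that
$$
\|\ell_N-\ell\|\leq CN^{-2}\quad\text{and}\quad\|d\ell_N-d\ell\|\leq CN^{-1}
$$
on every face. If $\ell$ is an embedding, so is $\ell_N$.
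\end{theointro}

Apart from the rates, this is the statement of~\cite{R}. Taking $N$ large gives the following corollary.

\begin{corintro}\label{cor:jrt}
For $\ell$ as above and every $\varepsilon>0$, some piecewise linear isotropic immersion $\hat\ell:\Sigma\to\RR^{2n}$ satisfies $\|\ell(x)-\hat\ell(x)\|\leq\varepsilon$ for all $x\in\Sigma$.
\end{corintro}

This contains the main theorem of~\cite{JRT}. For $n=2$, that theorem allows $\hat\ell$ to fail to be an immersion along finitely many embedded circles. No such circles are needed here.

\subsubsection{Other surfaces}
The results recalled above are stated for tori. With one modification, our construction applies to any closed surface. Recall that a \emph{smooth triangulation} of a closed surface is a homeomorphism from a finite simplicial complex onto the surface, which is a smooth embedding on each closed face. Smooth triangulations always exist~\cite{W}.

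\begin{theointro}\label{theo:genus}
Theorem~\ref{theo:main} holds for every closed connected surface $\Sigma$ with a smooth triangulation $\cK$, the maps $\ell_N$ being affine on the faces of linear subdivisions of $\cK$.
\end{theointro}

\subsection{Comments on the proofs}
The proof has two steps. First, we attach a point $P_\face\in\RR^{2n}$ to each face $\face$ of a fine triangulation. It is chosen so that the three cones from $P_\face$ over the curved sides of $\ell(\face)$ have zero symplectic area. By Stokes' theorem this amounts to only two linear equations. Each edge is then surrounded by a quadrilateral with $\omega$-orthogonal diagonals. Second, we fill each such quadrilateral with four isotropic triangles.

Several ingredients come from earlier work. The plan of building isotropic quadrilaterals and covering them with isotropic pyramids is due to~\cite[\S4.1, \S7.1]{JRT}. What changes is the quadrangulation: on ours, the equations decouple. Immersions are deduced from a $\cC^1$-estimate as in~\cite{R}. The subdivision into six triangles is that of Powell and Sabin~\cite{PS}, who interpolate functions on the plane by $\cC^1$ piecewise quadratic functions. The graph of the differential of such a function is a piecewise linear Lagrangian surface. Our construction may be seen as a version of theirs for surfaces that are not graphs, and the incenters of \S\ref{sec:genus} are borrowed from spline theory too. Finally, our pyramids lie in a product of two broken lines. This local model for a vertex with four faces appears in the work on Abouzaid's smoothing problem; see~\cite{FP} and the normal form in~\cite{AN}. None of these results is assumed below.

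\subsection{Organization of the paper}
The isotropic quadrilaterals are constructed in \S\ref{sec:mesh}. They are filled in \S\ref{sec:tri}, which completes the proof of Theorem~\ref{theo:main}. Theorem~\ref{theo:genus} is proved in \S\ref{sec:genus}, which is not needed for the case of tori.

\section{Isotropic rhombic meshes}\label{sec:mesh}

\subsection{Triangles and rhombi}\label{sec:setup}
After a linear change of coordinates we have $\Gamma=\ZZ^2$, and we regard $\ell$ as a $\ZZ^2$-periodic map on $\RR^2$. We write $\omega(\cdot,\cdot)=g(J\cdot,\cdot)$, where $g$ is the Euclidean inner product and $J$ is the complex structure of $\RR^{2n}$.

Put $h=1/N$. Throughout, $N$ is large, and the constants in the notation $\cO(\cdot)$ depend neither on $N$ nor on the point or cell considered. By periodicity, Taylor's formula holds uniformly:
\begin{equation}\label{eq:taylor}
\ell(y)=\ell(x)+d\ell_x(y-x)+\cO(\|y-x\|^2).
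\end{equation}

The lines $x_1\in h\ZZ$, $x_2\in h\ZZ$ and $x_1+x_2\in h\ZZ$ cut the plane into a triangulation $\cT_N$. Let $z_\face$ be the barycenter of a face $\face$, and $m_\edge$ the midpoint of an edge $\edge$. The \emph{barycentric subdivision} $\cT'_N$ consists of the triangles $(a,m_\edge,z_\face)$, where $a$ is an endpoint of $\edge$ and $\edge$ is a side of $\face$. Both triangulations are $\ZZ^2$-invariant. After magnification by $h^{-1}$, their faces are translates of finitely many fixed triangles.

Let $\edge=[a,b]$ be the common edge of two faces $\face$ and $\face'$. The central symmetry about $m_\edge$ exchanges these faces, so that
\begin{equation}\label{eq:mid}
m_\edge=\tfrac12(a+b)=\tfrac12(z_\face+z_{\face'}).
\end{equation}
We call the parallelogram $(a,z_\face,b,z_{\face'})$ the \emph{rhombus} of $\edge$. It is made of the four faces of $\cT'_N$ that contain $m_\edge$ (Figure~\ref{fig:rhombus}). Every face of $\cT'_N$ lies in exactly one rhombus.

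\begin{figure}[ht]
\begin{tikzpicture}[scale=1.9]
\fill[gray!25] (0,-1)--(-0.577,0)--(0,1)--(0.577,0)--cycle;
\draw[very thick] (0,-1)--(-1.732,0)--(0,1)--(1.732,0)--cycle;
\draw[very thick] (0,-1)--(0,1);
\draw (-1.732,0)--(1.732,0);
\draw (0,-1)--(-0.866,0.5) (0,1)--(-0.866,-0.5);
\draw (0,-1)--(0.866,0.5) (0,1)--(0.866,-0.5);
\foreach \x/\y in {0/-1,0/1,0/0,-0.577/0,0.577/0}
  \fill (\x,\y) circle (0.035);
\node[below] at (0,-1) {$a$};
\node[above] at (0,1) {$b$};
\node at (0.18,0.12) {$m_\edge$};
\node at (-0.84,0.12) {$z_\face$};
\node at (0.86,0.12) {$z_{\face'}$};
\end{tikzpicture}
\caption{Two adjacent faces, drawn equilateral, and the rhombus of their common edge}
\label{fig:rhombus}
\end{figure}

We are going to attach points of $\RR^{2n}$ to the faces and edges of $\cT_N$. This is done for one cell in each $\ZZ^2$-orbit, and the same point is used for its translates. Everything therefore descends to $\Sigma$.

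\subsection{A linear system}
A family of pairs $(U_1,U_2)$ of vectors of $\RR^{2n}$ is called \emph{uniformly independent} if, for large $N$, it stays in a fixed compact set of linearly independent pairs. Since $\ell$ is a periodic immersion, this holds whenever
\begin{equation}\label{eq:indep}
U_i=d\ell_x(\xi_i)+\cO(h)\qquad(i=1,2),
\end{equation}
where $x\in\RR^2$ is arbitrary and $(\xi_1,\xi_2)$ belongs to a fixed finite set of bases of $\RR^2$.

\begin{lemma}\label{lemma:linear}
If $(U_1,U_2)$ is uniformly independent and $t_1,t_2\in\RR$, the system
$$
\omega(U_1,X)=t_1,\qquad\omega(U_2,X)=t_2
$$
has a solution $X=\cO(|t_1|+|t_2|)$.
\end{lemma}
\begin{proof}
For $X=J(s_1U_1+s_2U_2)$, the system reads $\sum_jg(U_i,U_j)s_j=t_i$. The Gram matrix $(g(U_i,U_j))$ is invertible, and its inverse is bounded by compactness.
\end{proof}

\subsection{Centers of the faces}
For $P\in\RR^{2n}$, consider the $1$-form on $\RR^2$
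$$
\alpha_P=\omega(\ell-P,d\ell).
$$
It is closed, because $d\alpha_P=2\ell^*\omega=0$. Its integral along an edge $\edge=[a,b]$ depends affinely on $P$:
\begin{equation}\label{eq:affine}
\int_\edge\alpha_{P+X}=\int_\edge\alpha_P+\omega\big(\ell(b)-\ell(a),X\big).
\end{equation}

\begin{prop}\label{prop:center}
For every face $\face$ of $\cT_N$, there is a point $P_\face=\ell(z_\face)+\cO(h^2)$ such that $\int_\edge\alpha_{P_\face}=0$ for each of the three sides $\edge$ of $\face$.
\end{prop}
\begin{proof}
Put $Z=\ell(z_\face)$. For $x\in\face$ we have $\ell(x)-Z=d\ell_x(x-z_\face)+\cO(h^2)$ by~\eqref{eq:taylor}. Since $\omega$ vanishes on the image of $d\ell_x$, it follows that $\alpha_Z=\cO(h^2)$ on $\face$. Hence its integral along each side is $\cO(h^3)$.

Take two sides $\edge_i=[a_i,b_i]$ of $\face$, for $i=1,2$. The vectors $U_i=h^{-1}(\ell(b_i)-\ell(a_i))$ are of the form~\eqref{eq:indep}. By Lemma~\ref{lemma:linear}, there is $X=\cO(h^2)$ with
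$$
\omega(U_i,X)=-h^{-1}\int_{\edge_i}\alpha_Z\qquad(i=1,2).
$$
Put $P_\face=Z+X$. By~\eqref{eq:affine}, the integral of $\alpha_{P_\face}$ vanishes along $\edge_1$ and $\edge_2$. As this form is closed, its integral along the third side vanishes by Stokes' theorem.
\end{proof}

\begin{cor}\label{cor:diag}
If $\edge=[a,b]$ is the common edge of $\face$ and $\face'$, then
$$
\omega\big(\ell(b)-\ell(a),\,P_{\face'}-P_\face\big)=0.
$$
\end{cor}
\begin{proof}
Apply~\eqref{eq:affine} with $P=P_\face$ and $X=P_{\face'}-P_\face$. Both integrals are zero.
\end{proof}

\begin{rmk}
In the language of~\cite{JRT}, the corollary says that the points $\ell(a)$ and $P_\face$ form an isotropic quadrangular mesh on the tiling by rhombi.
\end{rmk}

\section{From rhombi to triangles}\label{sec:tri}

\subsection{Isotropic pyramids}
A triangle $QAP$ of $\RR^{2n}$ is isotropic when $\omega(A-Q,P-Q)=0$. To find an isotropic pyramid over a quadrilateral, we put its two diagonals in $\omega$-orthogonal affine subspaces and take the intersection point as the apex.

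\begin{lemma}\label{lemma:pyramid}
Let $A,B,P,P'$ be points of $\RR^{2n}$ such that the pair
$$
U=h^{-1}(B-A),\qquad V=h^{-1}(P'-P)
$$
is uniformly independent and $\omega(U,V)=0$. Let $M$ be a point of the line $AB$ and $M'$ a point of the line $PP'$. Then there is a point
$$
Q=M+\cO(\|M'-M\|)
$$
such that the triangles $QAP$, $QAP'$, $QBP$ and $QBP'$ are isotropic.
\end{lemma}
\begin{proof}
Lemma~\ref{lemma:linear} gives $W=\cO(1)$ with $\omega(U,W)=1$ and $\omega(V,W)=0$. Let $E$ be the plane spanned by $U$ and $W$, and $E^\omega$ its symplectic orthogonal. Then $V\in E^\omega$. Put
$$
D=M'-M,\qquad Y=\omega(D,W)\,U+\omega(U,D)\,W,\qquad Q=M+Y.
$$
Clearly $Y\in E$ and $Y=\cO(\|D\|)$. Moreover $\omega(U,Y)=\omega(U,D)$ and $\omega(Y,W)=\omega(D,W)$, so that $D-Y\in E^\omega$. Hence
$$
A-Q,\ B-Q\ \in\ \RR U-Y\subset E,\qquad
P-Q,\ P'-Q\ \in\ \RR V+(D-Y)\subset E^\omega.
$$
Each of the four triangles is thus spanned at $Q$ by a vector of $E$ and a vector of $E^\omega$.
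\end{proof}

\subsection{The piecewise linear maps}\label{sec:map}
Let $\edge=[a,b]$ be the common edge of $\face$ and $\face'$. We apply Lemma~\ref{lemma:pyramid} to
$$
A=\ell(a),\qquad B=\ell(b),\qquad P=P_\face,\qquad P'=P_{\face'}.
$$
We have $\omega(U,V)=0$ by Corollary~\ref{cor:diag}. By~\eqref{eq:taylor} and Proposition~\ref{prop:center}, the pair $(U,V)$ is of the form~\eqref{eq:indep}, where $x=m_\edge$ and $\xi_1,\xi_2$ are the diagonals of the rhombus divided by $h$. Choose $M=\frac12(A+B)$ and $M'=\frac12(P+P')$. Both are equal to $\ell(m_\edge)+\cO(h^2)$, by~\eqref{eq:taylor}, \eqref{eq:mid} and Proposition~\ref{prop:center}. The lemma therefore provides an apex
$$
Q_\edge=\ell(m_\edge)+\cO(h^2).
$$

Define $\ell_N$ as the map that is affine on each face of $\cT'_N$ and takes the values
$$
\boxed{\ \ell_N(a)=\ell(a),\qquad\ell_N(z_\face)=P_\face,\qquad\ell_N(m_\edge)=Q_\edge\ }
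$$
at the vertices. Each face of $\cT'_N$ is sent to one of the four triangles of a pyramid, so $\ell_N$ is isotropic. By construction,
\begin{equation}\label{eq:vertices}
\ell_N(v)=\ell(v)+\cO(h^2)\quad\text{for every vertex $v$ of $\cT'_N$.}
\end{equation}

\begin{prop}\label{prop:c1}
On every face of $\cT'_N$ we have $d\ell_N-d\ell=\cO(h)$ and $\ell_N-\ell=\cO(h^2)$.
\end{prop}
\begin{proof}
Let $x$ be a point of a face $(v_0,v_1,v_2)$, and $L$ the linear part of $\ell_N$ on this face. By~\eqref{eq:vertices} and~\eqref{eq:taylor},
$$
L(v_i-v_0)=\ell(v_i)-\ell(v_0)+\cO(h^2)=d\ell_x(v_i-v_0)+\cO(h^2).
$$
The vectors $h^{-1}(v_1-v_0)$ and $h^{-1}(v_2-v_0)$ form one of finitely many bases of $\RR^2$, so $L-d\ell_x=\cO(h)$. Integrating from $v_0$ to $x$ and using~\eqref{eq:vertices} gives the second estimate.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}\label{sec:proof}
It only remains to prove the injectivity statements. Let $\rho$ be the flat distance on $\Sigma$. Every segment of $\RR^2$ is a finite union of segments contained in faces of $\cT'_N$. So, by Proposition~\ref{prop:c1}, the map $\ell_N-\ell$ is $\cO(h)$-Lipschitz for $\rho$.

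Since $\ell$ is an immersion of a compact surface, Taylor's formula gives constants $c,r>0$ such that $\|\ell(x)-\ell(y)\|\geq c\,\rho(x,y)$ whenever $\rho(x,y)\leq r$. For such pairs and for large $N$,
$$
\|\ell_N(x)-\ell_N(y)\|\geq\big(c-\cO(h)\big)\rho(x,y)\geq\frac c2\,\rho(x,y).
$$
Thus $\ell_N$ is locally injective.

If $\ell$ is an embedding, then $\|\ell(x)-\ell(y)\|$ has a positive lower bound on the compact set $\{\rho(x,y)\geq r\}$. As $\ell_N$ converges uniformly to $\ell$, it also separates these pairs for large $N$. It is then injective on the compact surface $\Sigma$, hence an embedding. \qed

\section{Surfaces of arbitrary genus}\label{sec:genus}

Let $\Sigma$ and $\cK$ be as in Theorem~\ref{theo:genus}. We identify each face of $\cK$ with an equilateral triangle of side $1$. On this triangle $\ell$ is a smooth isotropic immersion and~\eqref{eq:taylor} holds. Let $\cT_N$ be obtained by cutting each face of $\cK$ into $N^2$ equilateral triangles of side $h$. The symmetry behind~\eqref{eq:mid} is no longer available across the edges of $\cK$. We make up for this by choosing $z_\face$ and $m_\edge$ differently.

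\subsection{Incenters}
For a face $\face=(a,b,c)$ of $\cT_N$, let $z_\face\in\face$ be the point whose barycentric coordinates are proportional to
\begin{equation}\label{eq:weights}
\|\ell(b)-\ell(c)\|,\qquad\|\ell(c)-\ell(a)\|,\qquad\|\ell(a)-\ell(b)\|.
\end{equation}
These lengths are comparable to $h$, so the barycentric coordinates of $z_\face$ are bounded away from $0$. The proof of Proposition~\ref{prop:center} takes place inside $\face$ and works for any point $z_\face\in\face$. We obtain points $P_\face=\ell(z_\face)+\cO(h^2)$ that satisfy Corollary~\ref{cor:diag}.

\begin{lemma}\label{lemma:incenter}
Let $\edge=[a,b]$ be the common edge of $\face$ and $\face'$.
\begin{enumerate}
\item The pair $h^{-1}(\ell(b)-\ell(a))$, $h^{-1}(P_{\face'}-P_\face)$ is uniformly independent.
\item There are $s,t\in(0,1)$, with $t$ bounded away from $0$ and $1$ uniformly in $\edge$ and $N$, such that the points
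$$
M=(1-t)\ell(a)+t\,\ell(b),\qquad M'=(1-s)P_\face+sP_{\face'}
$$
are both equal to $\ell(m_\edge)+\cO(h^2)$, where $m_\edge=(1-t)a+tb$.
\end{enumerate}
\end{lemma}
\begin{proof}
On each of the two faces, let $\Lambda$ be the first order Taylor polynomial of $\ell$ at the midpoint of $\edge$. The two polynomials agree along $\edge$, and $\Lambda=\ell+\cO(h^2)$ on $\face\cup\face'$. The triangles $\Lambda(\face)$ and $\Lambda(\face')$ lie in the affine tangent plane of $\ell$ at this midpoint. They are on opposite sides of $\Lambda(\edge)$, because $\face$ and $\face'$ are smoothly embedded in $\Sigma$ with disjoint interiors. Since $\ell$ is an immersion on each closed face of $\cK$, these two triangles, magnified by $h^{-1}$, stay up to translation in a compact family of pairs of nondegenerate triangles.

Let $I$ and $I'$ be their incenters. The barycentric coordinates of an incenter are proportional to the lengths of the opposite sides. For $\Lambda(\face)$, these lengths differ from~\eqref{eq:weights} by $\cO(h^2)$. Hence $I=\Lambda(z_\face)+\cO(h^2)=P_\face+\cO(h^2)$, and likewise $I'=P_{\face'}+\cO(h^2)$.

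The segment $[I,I']$ crosses the line containing $\Lambda(\edge)$ transversally. The crossing point lies between the points where the two incircles touch $\Lambda(\edge)$, so it is interior to $\Lambda(\edge)$. Define $s$ and $t$ by writing this point as
$$
(1-t)\Lambda(a)+t\Lambda(b)=(1-s)I+sI'.
$$
By compactness, $t$ is bounded away from $0$ and $1$, and the pair $h^{-1}(\Lambda(b)-\Lambda(a))$, $h^{-1}(I'-I)$ is uniformly independent. The pair in (1) differs from it by $\cO(h)$. Finally, $M$, $M'$ and $\ell(m_\edge)$ all differ from the crossing point $\Lambda(m_\edge)$ by $\cO(h^2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:genus}}
The triangles $(a,m_\edge,z_\face)$ form a linear subdivision $\cT'_N$ of $\cK$. Lemmas~\ref{lemma:incenter} and~\ref{lemma:pyramid} provide apexes $Q_\edge=\ell(m_\edge)+\cO(h^2)$. The boxed formula of \S\ref{sec:map} then defines a piecewise linear isotropic map $\ell_N$ satisfying~\eqref{eq:vertices}. By the bounds on $t$ and on the barycentric coordinates of $z_\face$, the faces of $\cT'_N$, magnified by $h^{-1}$, stay in a compact family of nondegenerate triangles. The proof of Proposition~\ref{prop:c1} applies with this compact family in place of a finite one, and gives both estimates.

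Let $\rho$ be the distance of the Riemannian metric $\ell^*g$, which is comparable to the flat metric on each face of $\cK$. By transversality, two distinct points $x,y$ outside the $1$-skeleton of $\cT'_N$ are joined by a smooth path of length at most $2\rho(x,y)$ that meets this skeleton finitely many times. Integrating $d\ell_N-d\ell$ along such paths, and using continuity for the remaining pairs of points, we see that $\ell_N-\ell$ is $\cO(h)$-Lipschitz for $\rho$. The last two paragraphs of \S\ref{sec:proof} now apply without change. \qed

\end{document}
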